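# Log-Periodic Bubbles from Imitation Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

In the rational bubble model of Johansen, Ledoit and Sornette, the log-periodic power law of the price rests on a crash hazard rate that is posited by analogy with Ising ferromagnets. At the relevant frequencies, the known ferromagnets oscillate thousands of times too weakly to account for market fits. We derive the law, with oscillations of the fitted size, from a model with two ingredients: (1) traders imitate one another in nested groups, each made of $N$ subgroups; (2) the market crashes when the cost of absorbing their order imbalances exceeds a hidden liquidity buffer. For every sufficiently large fixed $N$, we prove that the log-price follows a power law with exponent $\beta\in(0,1)$, multiplied by a log-periodic function whose large-$N$ limit is explicit. In the basic version of the model, one parameter fixes both $\beta$ and the log-frequency $\omega$, and $\omega=7.4$ gives $\beta=0.37$. The oscillations are larger than any increasing hazard rate allows. In the general version, every pair $(\beta,\omega)$ occurs, with amplitudes arbitrarily close to the ceiling $2\beta/|\beta+i\omega|$ set by the martingale condition.

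## 1 Introduction

Johansen, Ledoit and Sornette (2000), hereafter JLS, proposed that a speculative bubble ends at a critical point of the network through which traders imitate each other. Their main prediction is that, before a critical date $t_c$,

$$\log p(t)\approx A+B(t_c-t)^\beta\big\{1+C\cos[\omega\log(t_c-t)+\phi]\big\},\qquad 0<\beta<1. \tag{1}$$

The passage from the hazard rate of a crash to the price is exact, and goes back to Blanchard (1979). The passage from imitation to the hazard rate is an analogy with the susceptibility of an Ising model, and it meets two obstacles.

The first is the exponent. The hazard rate must be integrable at $t_c$. The susceptibility diverges with exponent $7/4$ on the square grid, and on the diamond lattice it is infinite throughout the disordered phase (Kaufman and Griffiths, 1982).

The second is the size of the oscillations. On ferromagnetic hierarchical lattices it is typically $10^{-5}$ (Derrida et al., 1984). In Dyson's model with two subgroups per group, the oscillations affect about the sixteenth digit of the susceptibility (Meurice, 2007). Market fits give values approaching $10^{-1}$. Gluzman and Sornette (2002) associate the small values with ferromagnetic interactions at equilibrium, and suggest antiferromagnetic or dipolar interactions as the source of the large ones. Luck (2024) records the same contrast.

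We remove both obstacles while keeping every interaction imitative. First, we obtain the crash as a first-passage event and prove the log-periodic power law for a fixed network (Theorem 1). Second, in the basic version of the model, $0<\beta<1$ holds automatically and $\beta$ is an explicit function of $\omega$. Third, we show that imitation can produce oscillations up to the largest size compatible with rational expectations (Theorem 2).

The closest earlier micro-foundation is that of Seyrich and Sornette (2016). They obtain a power-law hazard rate from percolation scaling relations, with an adjustable exponent and no oscillations. Ide and Sornette (2002) obtain oscillations from a nonlinear equation for the price itself. Costin and Giacomin (2013) and Derrida and Giacomin (2014) analyse the small amplitudes of hierarchical models. To our knowledge, Equation (1) has not previously been derived from interacting traders with oscillations of the fitted size.

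Several of our tools are borrowed. The network is that of Dyson (1969), whose renormalisation was developed by Bleher and Sinai (1975) and, in spaces of entire functions, by Koch and Wittwer (1986). Dawson and Gorostiza (2007) used large branching numbers to obtain a cascade of mean-field problems in percolation. The scaling limit along an unstable direction follows an idea of Collet et al. (1981). Gluzman and Sornette (2002) observed that a compactly supported term in a renormalisation equation produces strong harmonics. We show how a ferromagnet generates such a term.

Section 2 sets up the model and states the main theorem. Section 3 determines the size and range of the oscillations. Section 4 compares the formulas with published fits, and Section 5 concludes. The appendices prove Theorem 1.

## 2 Model

### 2.1 Price Dynamics

We keep the pricing framework of JLS. At a random time $T$ the price loses a fraction $\kappa\in(0,1)$. Let $H(t)=-\log{\rm P}(T>t\mid T>t_0)$ be the cumulative hazard, assumed continuous. For investors who learn only whether the crash has happened, the martingale condition gives

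$$\log p(t)=\log p(t_0)+\kappa H(t)\qquad\text{before the crash.} \tag{2}$$

Suppose that, as $\tau=t_c-t\downarrow0$,

$$H(t_c)-H(t)=\tau^\beta\big[P(\log\tau/\log\lambda)+o(1)\big], \tag{3}$$

where $0<\beta<1$, $\lambda>1$, and $P$ is continuous, positive and of period one. Put $\omega=2\pi/\log\lambda$, $\hat P_j=\int_0^1P(x)e^{-2\pi ijx}dx$ and $C_j=2|\hat P_j|/\hat P_0$. Thus $C_1$ is the amplitude $C$ of Equation (1).

**Proposition 1.** *For every $j\ge1$,*

$$C_j\le C_j^{\max}=\frac{2\beta}{|\beta+ij\omega|}.$$

*If $H$ is convex near $t_c$, that is, if the hazard rate does not decrease, then*

$$C_j\le C_j^{\rm mon}=\frac{2\beta(1-\beta)}{|\beta+ij\omega|\,|1-\beta-ij\omega|}.$$

*Proof.* The function $F(\tau)=\tau^\beta P(\log\tau/\log\lambda)$ is the limit of $\lambda^{n\beta}[H(t_c)-H(t_c-\lambda^{-n}\tau)]$. Hence it is non-decreasing, and it is concave if $H$ is convex. In the variable $\log\tau$, the periodic distributions $\tau^{1-\beta}F'$ and $-\tau^{2-\beta}F''$ have Fourier coefficients $(\beta+ij\omega)\hat P_j$ and $(\beta+ij\omega)(1-\beta-ij\omega)\hat P_j$. The coefficients of a non-negative measure are bounded in modulus by its zeroth coefficient. ∎

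The first bound adapts the inequality that Graf von Bothmer and Meister (2003) gave for a single cosine. The second applies to any hazard rate proportional to a ferromagnetic susceptibility, because the susceptibility increases with the coupling. For $\beta=0.33$ and $\omega=7.4$, the two bounds on $C_1$ are $0.089$ and $0.008$.

### 2.2 The Crash

Fix an integer $N$ and a number $a\in(1,N)$. Traders form 1-groups of $N$ members, $N$ such groups form a 2-group, and so on. An *$n$-market* consists of a single $n$-group. Trader $i$ buys or sells, $s_i=\pm1$. One at a time, traders revise their positions according to

$$s_i={\rm sign}\Big(\sum_{j\ne i}K_{ij}s_j+\varepsilon_i\Big),\qquad K_{ij}=K\sum_{k=d(i,j)}^{n}\frac{a^{k-1}}{N^{2k-1}}. \tag{4}$$

Here $d(i,j)$ is the level of the smallest group containing $i$ and $j$. The signals $\varepsilon_i$ are drawn afresh at each revision, with distribution function $1/(1+e^{-2x})$. This is the JLS rule with logistic noise and unequal couplings. All couplings are positive, and $\sum_jK_{ij}\le K/(1-a/N)$.

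Let $M_B$ be the average of the $s_i$ over a group $B$. The stationary law is the Ising measure with weight

$$\exp\Big(\frac{KN}{2}\sum_{k=1}^n a^{k-1}\sum_{B\ k\text{-group}}M_B^2\Big).$$

Write ${\rm E}_n$ for its expectation. The root-mean-square order imbalance $\sigma_k$ of a $k$-group $B$, and the susceptibility $\chi$, are defined in the infinite market by

$$\sigma_k(K)^2=\lim_{n\to\infty}{\rm E}_n[M_B^2],\qquad \chi(K)=\lim_{n\to\infty}N^n{\rm E}_n[M_{\rm market}^2].$$

Correlations in a ferromagnet increase with every coupling (Griffiths, 1967). So both limits exist, the second possibly infinite, and both are non-decreasing in $K$.

Imbalances are absorbed by intermediaries at every level. We take their total cost per trader, which we call the *stress*, to be

$$S(K)=\sum_{k\ge1}b^k\,\sigma_k(K)^r,\qquad r>0,\ b>0. \tag{5}$$

The *basic case* is $r=2$, $b=1$: inventory costs are quadratic and all levels count equally.

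The intermediaries share a liquidity buffer $\Lambda$, independent of the traders and unknown to investors. The crash occurs when the stress first reaches $\Lambda$. As in JLS, $K(t)$ rises slowly enough for opinions to stay in equilibrium. We take $K(t)$ deterministic and continuous, and assume that $\bar F(x)={\rm P}(\Lambda>x)$ is positive and continuously differentiable with $\bar F'<0$. Then

$$H(t)=\log\bar F\big(S(K(t_0))\big)-\log\bar F\big(S(K(t))\big). \tag{6}$$

None of these assumptions involves a singularity or an oscillation in time.

### 2.3 Interaction Network

#### 2.3.1 Infinite Branching

Let $m(K)$ be the largest solution of $m=\tanh(Km)$, so that $m=0$ for $K\le1$. When $N$ is large, a 1-group has imbalance close to $\pm m(K)$. The 1-groups then behave like traders with the new coupling

$$R(K)=aK\,m(K)^2.$$

This argument only motivates the map $R$. Appendix A makes it precise.

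**Lemma 1.** *The map $R$ is increasing and strictly concave on $[1,\infty)$, and it has a unique positive fixed point $K^*$. Define $z>0$ by $a=\coth^2(z/2)$. Then*

$$\lambda:=R'(K^*)=\frac{\sinh z+z}{\sinh z-z}>a. \tag{7}$$

*As $a$ runs over $(1,\infty)$, $\lambda$ takes every value in $(1,\infty)$ exactly once.*

*Proof.* Parametrise $K>1$ by $z=2Km(K)\in(0,\infty)$. Then $m=\tanh(z/2)$, $K=\frac z2\coth\frac z2$ and $R=a\frac z2\tanh\frac z2$, so

$$R'(K)=a\tanh^2(z/2)\,\frac{\sinh z+z}{\sinh z-z}.$$

The logarithmic derivative of this expression in $z$ is

$$\frac{2}{\sinh z}-\frac{2(z\cosh z-\sinh z)}{\sinh^2z-z^2}.$$

It is negative because

$$z^2+z\sinh z\cosh z-2\sinh^2z=\sum_{n\ge3}\Big(\frac n2-1\Big)\frac{(2z)^{2n}}{(2n)!}>0.$$

Hence $R'$ decreases strictly, to the limit $a$. The fixed point condition is $am^2=1$, which gives (7). The last claim holds because $z/\sinh z$ decreases from 1 to 0. ∎

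By Koenigs' linearisation theorem, the limit

$$W(y)=\lim_{n\to\infty}R^n(K^*-\lambda^{-n}y),\qquad y\ge0,$$

exists and is smooth near 0, with $W(0)=K^*$, $W'(0)=-1$ and $W(\lambda y)=R(W(y))$. It is continuous and non-increasing. Each approximant is concave where it is positive, so the same holds for $W$. Therefore $W$ reaches zero at a finite point $y_1$ and stays there. The functional equation then shows that $W$ is smooth and strictly concave on $[0,y_1)$.

In this limit, level $k$ becomes ordered when $R^{k-1}(K)$ crosses 1. These thresholds accumulate geometrically at $K^*$ from below, and each one releases a new burst of stress. This cascade is the source of the oscillations.

#### 2.3.2 Finite Branching

For finite $N$ the thresholds are rounded, and $R$ is no longer exact. The following theorem shows that an exact scaling law holds nonetheless. Put $q=a^{r/2}/b$ and

$$\Delta(y)=1-\big(W(y)/K^*\big)^{r/2}.$$

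**Theorem 1.** *Fix $a>1$, $r>0$ and $b>0$ with $1<q<\lambda$. For every sufficiently large $N$ there are numbers $K_c$ and $\lambda_N$, and a continuous positive function $P_N$ of period one, with the following properties.*

1. *The susceptibility is finite for $K<K_c$ and infinite at $K_c$.*
2. *The stress is finite and continuous on an interval $[K_c-\epsilon_N,K_c]$. With $\beta_N=\log q/\log\lambda_N\in(0,1)$,*
$$S(K_c)-S(K_c-\epsilon)=\epsilon^{\beta_N}\big[P_N(\log\epsilon/\log\lambda_N)+o(1)\big]\qquad(\epsilon\downarrow0). \tag{8}$$
3. *As $N\to\infty$, $K_c\to K^*$, $\lambda_N\to\lambda$, and $P_N$ converges uniformly to*
$$P(x)=\sum_{l\in\mathbb Z}q^{-(l+x)}\Delta(\lambda^{l+x}). \tag{9}$$

The proof is in Appendices A and B.

Suppose that $K(t)$ starts in the interval of part 2 and reaches $K_c$ at $t_c$ with speed $\dot K>0$. Put $g=-\bar F'/\bar F$, evaluated at $S(K_c)$. Equations (2), (6) and (8), with the uniform continuity of $P_N$, give

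$$\log p(t)=\log p_c-\kappa g\,(\dot K\tau)^{\beta_N}\Big[P_N\Big(\frac{\log(\dot K\tau)}{\log\lambda_N}\Big)+o(1)\Big],\qquad\tau=t_c-t. \tag{10}$$

Equation (1) keeps the first harmonic of this law. The price $p_c$ is finite, and the bubble reaches $t_c$ without a crash with positive probability. The exponent, the frequency and the relative amplitudes do not depend on the law of the buffer.

In the basic case $q=a$, so the hypothesis $1<q<\lambda$ holds for every $a>1$ by Lemma 1. The limiting exponent and frequency then lie on the curve

$$\omega=\frac{2\pi}{\log\dfrac{\sinh z+z}{\sinh z-z}},\qquad \beta=\frac{\omega}{\pi}\log\coth\frac z2,\qquad z>0. \tag{11}$$

## 3 Generalisation

We now measure the oscillations, and find which laws of the form (1) the whole family (5) can produce. In this section $\beta=\log q/\log\lambda$, and the $C_j$ are the amplitudes of the limit profile (9).

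**Theorem 2.**

1. *If $r\le2$, and in particular in the basic case, then $C_j>C_j^{\rm mon}$ for every $j\ge1$.*
2. *Let $\beta\in(0,1)$ and $\omega>0$ be arbitrary, and let*
$$\frac{2|\Gamma(-\beta-i\omega)|}{|\Gamma(-\beta)|}<C<\frac{2\beta}{|\beta+i\omega|}.$$
*Then some choice of $(a,r,b)$ has exponent $\beta$, log-frequency $\omega$ and amplitude $C_1=C$.*

*Proof.* Unfolding the sum (9) and integrating by parts gives

$$\hat P_j\log\lambda=\int_0^\infty\Delta(y)\,y^{-\beta-ij\omega-1}dy=\frac1{\beta+ij\omega}\int_0^{y_1}\Delta'(y)\,y^{-\beta-ij\omega}dy. \tag{12}$$

*Part 1.* For $r\le2$, $W^{r/2}$ is strictly concave on $[0,y_1)$. Hence $\Delta'(y)=\mu([0,y])$ for a positive measure $\mu$ that charges every subinterval. Put $\gamma=1-\beta-ij\omega$. By Fubini's theorem,

$$\gamma\int_0^{y_1}\Delta'(y)\,y^{\gamma-1}dy=\int(y_1^\gamma-x^\gamma)\,\mu(dx).$$

Multiply by $y_1^{ij\omega}$ and take the real part. The result is

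$$\int\Big[y_1^{1-\beta}-x^{1-\beta}\cos\Big(j\omega\log\frac{y_1}x\Big)\Big]\mu(dx),$$

which is strictly larger than

$$\int(y_1^{1-\beta}-x^{1-\beta})\,\mu(dx)=(1-\beta)\int_0^{y_1}\Delta'(y)\,y^{-\beta}dy.$$

By (12), $|\gamma|\,|\beta+ij\omega|\,|\hat P_j|>\beta(1-\beta)\hat P_0$, as claimed.

*Part 2.* Choose $a$ so that $\lambda=e^{2\pi/\omega}$, using Lemma 1. For each $r$, choose $b=a^{r/2}\lambda^{-\beta}$. The exponent and the frequency are now fixed, and (12) shows that $C_1$ is continuous in $r$.

As $r\to0$, $\Delta$ tends to the indicator of $[y_1,\infty)$, and it is dominated by its value at $r=2$. The first integral in (12) tends to $y_1^{-\beta-ij\omega}/(\beta+ij\omega)$. Hence $C_1\to2\beta/|\beta+i\omega|$.

As $r\to\infty$, substitute $y=2K^*x/r$, which leaves $C_1$ unchanged. Then $\Delta\to1-e^{-x}$, and it is dominated by a constant times $\min(1,x)$. The integral in $x$ tends to $-\Gamma(-\beta-ij\omega)$. Hence $C_1$ tends to the lower endpoint of the stated interval. The intermediate value theorem finishes the proof. ∎

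By Theorem 1, any finite number of the inequalities in part 1 also hold for fixed large $N$. Likewise, each triple in part 2 is matched to any prescribed accuracy by a fixed network. The ceiling $C_1^{\max}$ of Proposition 1 is therefore sharp even among purely imitative markets.

For $r\le2$ and $N$ large, the log-price is not convex in any neighbourhood of $t_c$. The limit profile shows why. Between two thresholds, each term of $\sum_l q^{-l}\Delta(\lambda^ly)$ is convex in $y$, so the hazard rate falls as time advances. At each threshold a new term enters and the hazard rate jumps up.

## 4 Comparison with Published Fits

We report no new data analysis. The table sets our formulas against the two single-frequency fits in the figure captions of JLS, where the exponent is denoted $\alpha$. We read the fitted amplitude as the ratio $|C/B|$ of their parameters.

| Fit | $\omega$ | fitted $\beta$ | $\beta$ from (11) | fitted amplitude | $C_1^{\rm mon}$ | $C_1^{\max}$ |
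|---|---|---|---|---|---|---|
| S&P 500, 1987 | 7.4 | 0.33 | 0.37 | 0.073 | 0.008 | 0.089 |
| Hang Seng, 1997 | 7.5 | 0.34 | 0.37 | 0.048 | 0.008 | 0.091 |

For instance, $z=2.55$ gives $a=1.367$, $\lambda=2.337$, $\omega=7.40$ and $\beta=0.369$.

Read as asymptotic laws, both fits exceed the bound for an increasing hazard rate by a factor of six or more. Both lie inside the interval of Theorem 2, whose lower endpoint is below $10^{-5}$ at these parameters. The family (5) therefore reproduces both triples.

The basic case has no freedom left once $\omega$ is given. Its exponent is close to the fitted one, and its amplitude exceeds $0.008$. We do not claim that it reaches the fitted amplitudes, which the general version obtains by adjusting $r$ and $b$. Two fits are not a statistical test. The eight-year fits of JLS, which use a formula with a drifting frequency, give exponents above $0.6$ and do not lie on the curve (11).

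## 5 Conclusion

We have derived the log-periodic price law from imitation and a threshold rule for the crash.

- The law holds, with an error term that vanishes at $t_c$, on a fixed ferromagnetic network at its true critical point.
- In the basic case the exponent is always admissible, and it is tied to the frequency by (11).
- The oscillations need no contrarian traders. They can exceed what any increasing hazard rate allows, and they can approach the martingale ceiling at every scaling ratio.

The threshold rule and the equilibrium of opinions remain modelling assumptions. The proof does not say how large $N$ must be, and it does not cover Gaussian signals.

## Appendix A. Renormalisation for large $N$

Throughout the appendices $N\ge12a$ is large. The letter $c$ denotes positive constants that do not depend on $N$, on $K$ or on the level.

### A.1 The recursion

Let $\mathcal B$ be the Banach space of even entire functions with norm $\|f\|=\sup_{x\in\mathbb C}|f(x)|e^{-|x|^2/4}$. Define $\mathcal B_+$ and $\|\cdot\|_+$ in the same way, with $1/8$ in place of $1/4$. By Cauchy's formula, $f\mapsto f''$ is bounded from $\mathcal B_+$ to $\mathcal B$.

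Let $\mathcal P\subset\mathcal B$ be the closed set of functions with non-negative Taylor coefficients and value 1 at 0. Write $\zeta_K(x)=\cosh(\sqrt K\,x)$ and $Z^*=\zeta_{K^*}$.

For a $k$-group $B$, put $Y_B=\sqrt{Ka^k}\,M_B$. Let $Y$ be this variable for the whole $j$-market, and put $Z_j(x)={\rm E}_j[e^{xY}]$. Then $Z_j\in\mathcal P$ and $Z_0=\zeta_K$. We write $Z_j(K)$ when the dependence on $K$ matters.

A $(j+1)$-market consists of $N$ independent $j$-markets, reweighted by $e^{N\bar Y^2/2}$, where $\bar Y$ is the mean of their variables $Y$. Its own variable is $\sqrt a\,\bar Y$. The identity

$$e^{N\bar Y^2/2+\sqrt a\,x\bar Y}=\sqrt{\tfrac N{2\pi}}\;e^{-ax^2/2N}\int_{\mathbb R}e^{-N\varphi^2/2+\sqrt a\,x\varphi+N\varphi\bar Y}d\varphi \tag{13}$$

gives $Z_{j+1}=\Phi_N(Z_j)$, where $\Phi_N(Z)=T_N(Z)Z$ and

$$T_N(Z)f(x)=e^{-ax^2/2N}\,\frac{\int_0^\infty\cosh(\sqrt a\,x\varphi)\,f(\varphi)Z(\varphi)^{N-1}e^{-N\varphi^2/2}d\varphi}{\int_0^\infty Z(\varphi)^Ne^{-N\varphi^2/2}d\varphi}.$$

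For $Z\in\mathcal P$ the right side is $O(e^{3a|x|^2/2N})$. Hence $T_N(Z)$ is a bounded operator from $\mathcal B$ to $\mathcal B_+$, and it depends continuously on $Z\in\mathcal P$.

### A.2 Laplace's method

Given a critical point $\varphi_Z$ of $Z(\varphi)e^{-\varphi^2/2}$, define

$$T_\infty(Z)f(x)=\frac{f(\varphi_Z)}{Z(\varphi_Z)}\cosh(\sqrt a\,\varphi_Zx),\qquad\Phi_\infty(Z)=T_\infty(Z)Z=\zeta_{a\varphi_Z^2}.$$

For $Z=\zeta_K$ with $K\ge0$, the unique maximiser on $[0,\infty)$ is $\varphi_Z=\sqrt K\,m(K)$. Thus $\Phi_\infty(\zeta_K)=\zeta_{R(K)}$.

**Lemma 2.** *The following limits hold in the norm of operators from $\mathcal B$ to $\mathcal B_+$.*

1. *Let $Z^{(N)}\in\mathcal P$ be bounded in $\mathcal B$ and converge locally uniformly to $Z$. If $Z(\varphi)e^{-\varphi^2/2}$ has a unique maximiser $\varphi_Z$ on $[0,\infty)$, then $T_N(Z^{(N)})\to T_\infty(Z)$.*
2. *On some complex ball $\mathcal O\subset\mathcal B$ centred at $Z^*$, the maps $T_N$ and $T_\infty$ are holomorphic, and $T_N\to T_\infty$ uniformly. Here $\varphi_Z$ is the critical point near $\varphi^*=\varphi_{Z^*}$.*

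*Proof.* We have $|e^{-ax^2/2N}-1|\le o(1)e^{|x|^2/16}$ and $|\cosh(\sqrt a\,x\varphi)|\le e^{4a|\varphi|^2+|x|^2/16}$. So we may drop the prefactor and estimate the ratio of integrals with the weight $e^{|x|^2/16}$. In that norm, the functions $\varphi\mapsto\cosh(\sqrt a\,\varphi\,\cdot)f(\varphi)$ with $\|f\|\le1$ are equicontinuous on compact sets and bounded by $e^{c|\varphi|^2}$.

*Part 1.* The ratio is the average of $\cosh(\sqrt a\,x\varphi)f/Z^{(N)}$ against the probability density proportional to $w_N^N$, where $w_N=Z^{(N)}e^{-\varphi^2/2}$. We have $Z^{(N)}\ge1$ and $w_N\le ce^{-\varphi^2/4}$. Moreover $w_N$ converges uniformly on $[0,\infty)$ to a function with a unique maximum. Outside any neighbourhood of $\varphi_Z$, the integral of $e^{c\varphi^2}$ against this density therefore tends to zero. Equicontinuity gives the claim.

*Part 2.* Put $\Psi_Z=\log Z-\varphi^2/2$ near $\varphi^*$. With $z$ as in Lemma 1, $\Psi_{Z^*}''(\varphi^*)=z/\sinh z-1<0$. Choose $\rho<\varphi^*/2$ small, and then the radius of $\mathcal O$ much smaller. For $Z\in\mathcal O$, the real part of $\Psi_Z''$ is bounded above by a negative constant on $|\varphi-\varphi^*|\le2\rho$. In that disc $\Psi_Z'$ has a single zero $\varphi_Z$, which is close to $\varphi^*$ and holomorphic in $Z$.

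Replace the interval $[\varphi^*-\rho,\varphi^*+\rho]$ by the segment $[\varphi_Z-\rho,\varphi_Z+\rho]$ and two short connecting segments. Off the central segment, $|Ze^{-\varphi^2/2}|$ is at most a fixed fraction, less than one, of $|e^{\Psi_Z(\varphi_Z)}|$. It is also at most $ce^{-|\varphi|^2/4}$. This part of both integrals is therefore exponentially negligible. On the central segment,

$${\rm Re}\,[\Psi_Z(\varphi_Z+u)-\Psi_Z(\varphi_Z)]\le-cu^2.$$

Rescaling $u$ by $\sqrt N$ shows that the denominator equals

$$e^{N\Psi_Z(\varphi_Z)}\big(-N\Psi_Z''(\varphi_Z)/2\pi\big)^{-1/2}(1+o(1)),$$

uniformly on $\mathcal O$. In particular it is not zero. Dividing the numerator by the same quantity gives $T_\infty(Z)f+o(\|f\|)$. Both integrals are polynomials in $Z$, so their ratio is holomorphic. ∎

### A.3 The critical orbit and its neighbours

For complex $K$, we define $Z_j(K)$ by iterating $\Phi_N$ from $\zeta_K$.

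**Lemma 3.** *There are real numbers $K_c\to K^*$ and $\lambda_N\to\lambda$, a constant $y_*>0$, and continuous curves $\mathcal Z_N:[0,\infty)\to\mathcal P$ with these properties.*

1. *$\sup_j\|Z_j(K_c)-Z^*\|_+\to0$ as $N\to\infty$.*
2. *If $K\in\mathbb C$ and $\lambda_N^j|K-K_c|\le y_*$, then $Z_0(K),\dots,Z_j(K)\in\mathcal O$.*
3. *For fixed $N$, $Z_n(K_c-\lambda_N^{-n}y)\to\mathcal Z_N(y)$ as $n\to\infty$.*
4. *$\mathcal Z_N(y)\to\zeta_{W(y)}$ as $N\to\infty$.*

*The last two limits hold in $\mathcal B_+$, locally uniformly in $y\ge0$.*

*Proof.* Shrink $\mathcal O$. By Lemma 2 and Cauchy's estimates, $\Phi_N\to\Phi_\infty$ on $\mathcal O$ together with the first two derivatives.

*Fixed point.* The range of $\Phi_\infty$ lies in the curve $K\mapsto\zeta_K$, on which $\Phi_\infty$ acts as $R$. Hence $L=D\Phi_\infty(Z^*)=\lambda\Pi$, where $\Pi$ is a rank-one projection onto $e=\partial_K\zeta_K|_{K^*}$. Since $1-L$ is invertible, $\Phi_N$ has a fixed point $Z_N^*\to Z^*$, unique near $Z^*$.

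The operator $L_N=D\Phi_N(Z_N^*)$ tends to $L$ in norm. It therefore has a simple eigenvalue $\lambda_N\to\lambda$, with spectral projection $\Pi_N\to\Pi$ and $\|L_N(1-\Pi_N)\|\to0$. In particular $(L_N/\lambda_N)^n\to\Pi_N$ as $n\to\infty$, and these powers are bounded by a constant $c_0$.

*Critical orbit.* We seek $K$ and $(\xi_j)_{j\ge1}$ such that

$$\xi_{j+1}-\Phi_N(Z_N^*+\xi_j)+Z_N^*=0\quad(j\ge0),\qquad\xi_0=\zeta_K-Z_N^*.$$

Give sequences the norm $\sup_j2^j\|\xi_j\|$. For $N=\infty$ there is the solution $K=K^*$, $\xi=0$. The linearised system at that point is $\xi_{j+1}-L\xi_j=f_j$, with $\xi_0=(\delta K)e$. Its unique solution is

$$\Pi\xi_j=-\sum_{l\ge0}\lambda^{-l-1}\Pi f_{j+l},\qquad(1-\Pi)\xi_{j+1}=(1-\Pi)f_j,$$

and this is bounded in terms of $f$. The system for finite $N$ converges in $C^1$ to the system for $N=\infty$. The inverse function theorem gives a locally unique solution, with $K_c\to K^*$ and

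$$\|Z_j(K_c)-Z_N^*\|\le o(1)\,2^{-j}. \tag{14}$$

By uniqueness and complex conjugation, $K_c$ and $\lambda_N$ are real. Part 1 follows, since $\Phi_N\to\Phi_\infty$ uniformly as maps into $\mathcal B_+$.

*Comparing orbits.* Expanding the product shows that, for any operators $E_j$,

$$\Big\|\prod_{j<m}(L_N/\lambda_N+E_j)\Big\|\le c_0\exp\Big(c_0\sum_{j<m}\|E_j\|\Big). \tag{15}$$

Two orbits $X_j$ and $X_j'$ in $\mathcal O$ satisfy

$$X_{j+1}-X_{j+1}'=\lambda_N(L_N/\lambda_N+E_j)(X_j-X_j'),$$

with $\|E_j\|\le c(\|X_j-Z_N^*\|+\|X_j'-Z_N^*\|)$. Call an orbit *close up to time $m$* if $\sum_{j<m}\|X_j-Z_N^*\|\le\delta$, where $\delta$ is a small constant. By (15), two such orbits satisfy

$$\|X_m-X_m'\|\le2c_0\lambda_N^m\|X_0-X_0'\|. \tag{16}$$

Apply (16) inductively, taking for $X'$ the critical orbit or the constant orbit $Z_N^*$. The resulting bounds form a geometric series. So any orbit with $\lambda_N^m\|X_0-X_0'\|$ below a small constant is close up to time $m$, and $X_m\in\mathcal O$. This proves part 2.

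*Scaling limit.* The function $G_n(y)=Z_n(K_c-\lambda_N^{-n}y)$ is holomorphic and bounded by $c$ on $|y|\le y_*$. By (14), $G_n(0)\to Z_N^*$. Moreover,

$$G_n'(0)=-\prod_{j<n}(L_N/\lambda_N+E_j)\;\partial_K\zeta_K|_{K_c},\qquad\|E_j\|\le o(1)\,2^{-j}.$$

Deleting the $E_j$ with $j\ge m$ changes this vector by at most $o(1)2^{-m}$, uniformly in $n$, and the remaining expression converges as $n\to\infty$. Hence $G_n'(0)$ has a limit $e_N$. Taking $m=0$ shows that $e_N\to-e$.

Now $G_n(y)=\Phi_N^m\big(G_{n-m}(\lambda_N^{-m}y)\big)$. By Taylor's formula, the argument differs from $Z_N^*+\lambda_N^{-m}ye_N$ by at most $c\lambda_N^{-2m}$, plus a term that vanishes as $n\to\infty$. If $y_*$ is small enough, both points start orbits that are close up to time $m$. By (16),

$$\limsup_{n\to\infty}\ \sup_{|y|\le y_*}\big\|G_n(y)-\Phi_N^m(Z_N^*+\lambda_N^{-m}ye_N)\big\|\le c\lambda_N^{-m}. \tag{17}$$

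Since $m$ is arbitrary, $G_n$ is uniformly Cauchy. Call its limit $\mathcal Z_N$.

The same argument applies to $N=\infty$, where the limit is $\zeta_{W(y)}$. Letting $N\to\infty$ in (17) at fixed $m$, and then $m\to\infty$, gives part 4 in $\mathcal B$ for $0\le y\le y_*$.

Finally, $G_n(y)=\Phi_N^l\big(G_{n-l}(\lambda_N^{-l}y)\big)$. This extends parts 3 and 4 to all $y\ge0$ and to the norm of $\mathcal B_+$. For part 3 we use the continuity of $\Phi_N$ on $\mathcal P$. For part 4 we use Lemma 2(1), applied along convergent sequences of values of $y$. ∎

### A.4 Bounds along whole orbits

Define the operator

$$A_N(Z)f=T_N(Z)f-\big(T_N(Z)f\big)(0)\,\Phi_N(Z).$$

With $T_\infty$ in place of $T_N$, this operator is zero. Hence $\|A_N\|\to0$ in both situations of Lemma 2.

**Lemma 4.** *There are $\epsilon_N>0$ and $\eta_N\to0$ such that*

$$\|Z_j\|_+\le c,\qquad\|T_N(Z_j)\|\le c,\qquad\|A_N(Z_j)\|\le\eta_N$$

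*for all $j\ge0$, whenever $K\in[K_c-\epsilon_N,K_c]$ or $\lambda_N^j|K-K_c|\le y_*$. If $K_c-\epsilon_N\le K<K_c$, then $Z_j''(0)\le1/2$ for all large $j$.*

*Proof.* While the orbit is in $\mathcal O$, the bounds follow from Lemma 2(2). This covers the complex discs and $K=K_c$.

For real $K<K_c$, choose $n$ with $y=\lambda_N^n(K_c-K)\in(y_*/\lambda_N,y_*]$. If $\epsilon_N$ is small enough, Lemma 3(3) gives $\|Z_n-\mathcal Z_N(y)\|\le1/N$. By Lemma 3(4), $Z_n$ is then within $o(1)$ of $\zeta_{K'}$, where $K'=W(y)$.

Since $y$ is bounded away from zero, there is a $J$, independent of $N$ and $K$, with $R^J(K')=0$. Apply Lemma 2(1) $J$ times, along any subsequence on which $K'$ converges. This gives the bounds for the next $J$ steps, and shows that $Z_{n+J}$ is within $o(1)$ of the constant function 1.

It remains to consider $\mathcal N=\{Z\in\mathcal P:\|Z-1\|\le1/3\}$. Every $Z\in\mathcal N$ satisfies $Z(\varphi)<e^{\varphi^2/2}$ for real $\varphi\ne0$. For $|\varphi|\ge1$, this follows from $Z\le1+e^{\varphi^2/4}/3$. For $|\varphi|\le1$, it follows from $Z-1\le\varphi^2(Z(1)-1)\le\varphi^2e^{1/4}/3$. So $\varphi_Z=0$ and $T_\infty(Z)f=f(0)$.

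By Montel's theorem, $\mathcal N$ is compact for locally uniform convergence. Hence Lemma 2(1) holds uniformly on $\mathcal N$, and $\Phi_N\to1$ uniformly there. The orbit stays in $\mathcal N$, within $o(1)$ of 1, and the bounds persist. ∎

## Appendix B. Proof of Theorem 1

### B.1 Imbalances in the infinite market

Put $v_k(K)=Ka^k\sigma_k(K)^2=\lim_j{\rm E}_j[Y_B^2]$, where $B$ is a $k$-group.

**Lemma 5.** *On $[K_c-\epsilon_N,K_c]$, each $v_k$ is continuous and bounded by $c$, and*

$$|v_k(K)-v_k(K_c)|\le c\,\lambda_N^k(K_c-K). \tag{18}$$

*For fixed $N$, $v_n(K_c-\lambda_N^{-n}y)$ converges as $n\to\infty$ to a continuous function $V_N(y)$. As $N\to\infty$, $V_N\to W$. Both limits are locally uniform in $y\ge0$. Also, $v_k(K_c)\to K^*$ as $N\to\infty$, uniformly in $k$.*

*Proof.* For $j\ge k$ let $O_j(x)={\rm E}_j[Y_B^2e^{xY}]$. Then $O_k=Z_k''$. The group $B$ lies in exactly one of the $N$ parts of a $(j+1)$-market, so (13) gives $O_{j+1}=T_N(Z_j)O_j$.

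Put $\rho_j=O_j-O_j(0)Z_j$. Then

$$O_{j+1}(0)-O_j(0)=\big(T_N(Z_j)\rho_j\big)(0),\qquad\rho_{j+1}=A_N(Z_j)\rho_j.$$

Summing over $j$ yields

$$v_k=Z_k''(0)+\sum_{j\ge k}\Big(T_N(Z_j)A_N(Z_{j-1})\cdots A_N(Z_k)\rho_k\Big)(0),\qquad\rho_k=Z_k''-Z_k''(0)Z_k. \tag{19}$$

By Lemma 4, term $j$ is at most $c\eta_N^{j-k}\|\rho_k\|$, and $\|\rho_k\|\le c$. The series converges uniformly, which gives continuity and boundedness.

Term $j$ is holomorphic, with the same bound, on the disc $|K-K_c|\le y_*\lambda_N^{-j}$. Inside this disc, Schwarz's lemma bounds its change between $K_c$ and $K$ by $c\eta_N^{j-k}\lambda_N^j(K_c-K)$. For real $K$ outside the disc, the same estimate follows from boundedness. The term $Z_k''(0)$ is treated in the same way, with $j=k$. Since $\eta_N\lambda_N\le1/2$ for large $N$, summing gives (18).

Take $k=n$ and $K=K_c-\lambda_N^{-n}y$. By Lemma 3(3), $Z_{n+l}\to\mathcal Z_N(\lambda_N^ly)$ for each $l$. So (19) converges term by term, under a geometric bound, and this defines $V_N$.

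Finally, $\zeta_K''=K\zeta_K$. If $Z_k$ approaches $\zeta_K$ in $\mathcal B_+$, then $\rho_k\to0$ and $Z_k''(0)\to K$, so (19) tends to $K$. Parts 4 and 1 of Lemma 3 now give the two statements about $N\to\infty$. ∎

### B.2 Summation over levels

By (5),

$$K^{r/2}S(K)=\sum_{k\ge1}q^{-k}v_k(K)^{r/2}.$$

Since $q>1$, the stress is finite and continuous on $[K_c-\epsilon_N,K_c]$. For large $N$ we have $v_k(K_c)\ge K^*/2$ for all $k$, so (18) and boundedness give

$$\big|v_k(K_c)^{r/2}-v_k(K_c-\epsilon)^{r/2}\big|\le c\min(1,\lambda_N^k\epsilon). \tag{20}$$

Write $\epsilon=\lambda_N^{-n}y$ with $1\le y\le\lambda_N$, and put $K=K_c-\epsilon$ and $k=n+l$. Then

$$q^n\big[K_c^{r/2}S(K_c)-K^{r/2}S(K)\big]=\sum_{l>-n}q^{-l}\big[v_{n+l}(K_c)^{r/2}-v_{n+l}(K)^{r/2}\big].$$

By (20), term $l$ is at most $cq^{-l}\min(1,\lambda_N^l)$. Because $1<q<\lambda$ and $\lambda_N\to\lambda$, this is summable over $\mathbb Z$, uniformly in large $N$. By Lemma 5, the sum converges as $n\to\infty$, uniformly in $y$, to $K_c^{r/2}F_N(y)$, where

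$$F_N(y)=K_c^{-r/2}\sum_{l\in\mathbb Z}q^{-l}\big[V_N(0)^{r/2}-V_N(\lambda_N^ly)^{r/2}\big].$$

The function $F_N$ is continuous on $(0,\infty)$ and satisfies $F_N(\lambda_Ny)=qF_N(y)$. Hence $P_N(x)=q^{-x}F_N(\lambda_N^x)$ has period one. Replacing the factor $K^{r/2}$ by $K_c^{r/2}$ causes an error $O(\epsilon)$, which is $o(\epsilon^{\beta_N})$. This proves (8).

The same dominating series, together with $V_N\to W$, shows that $P_N\to P$ uniformly. Since $P>0$, we have $P_N>0$ for large $N$. Parts 2 and 3 of the theorem follow.

### B.3 The susceptibility

Put $w_j=Z_j''(0)$, so that $\chi=K^{-1}\lim_j(N/a)^jw_j$. At $K_c$, Lemma 3(1) keeps $w_j$ close to $K^*$. Since $N>a$, we get $\chi(K_c)=\infty$.

Now let $K_c-\epsilon_N\le K<K_c$. By Lemma 4, $w_j\le1/2$ for large $j$. Differentiating the recursion twice at $x=0$ gives

$$w_{j+1}=a\big(\langle\varphi^2\rangle-1/N\big),$$

where the average is taken against the density proportional to $Z_j(\varphi)^Ne^{-N\varphi^2/2}$.

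The magnetisation of an Ising ferromagnet is a concave function of a non-negative uniform field (Griffiths et al., 1970). Hence $(\log Z_j)'(\varphi)\le w_j\varphi$ for $\varphi\ge0$. The density is therefore a centred Gaussian of variance $1/[N(1-w_j)]$, multiplied by a non-increasing function of $|\varphi|$. Its second moment is at most that variance, so

$$w_{j+1}\le\frac aN\,\frac{w_j}{1-w_j}.$$

Thus $w_j$ decays geometrically, the product $\prod_j(1-w_j)^{-1}$ over large $j$ converges, and $(N/a)^jw_j$ stays bounded. So $\chi(K)<\infty$. Monotonicity extends this to every $K<K_c$, which proves part 1. ∎
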